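\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}\newcommand{\z}{\mathfrak z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[An Oka principle for factorization]{Real Loop Groups, Riemann Surfaces,\\ and an Oka Principle for Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected complex semisimple group with compact form $K$. Basor and Pickrell conjectured that every holomorphic $G$ bundle on the double of a bordered Riemann surface has a $K$ valued transition function. We prove this for every system of analytic circles on every closed Riemann surface, and for every real form $K$. The main theorem is that the product map $(g_-,k,g_+)\mapsto g_-kg_+$ is a Serre fibration, although it is not a submersion. We also determine all pairs of groups with this property. An Oka principle follows, which gives the weak homotopy type of the set of $K$ valued loops defining any prescribed class of bundles. For example, the $K$ valued symbols on the circle with invertible Toeplitz operator form a space weakly equivalent to $K\times\Omega^2(G/K)$. On a double, the transition function can be taken meromorphic with two poles or, for ${\rm SU}(2)$, to be a finite product of root subgroup factors.
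\end{abstract}

\subjclass[2020]{22E67, 47A68, 47B35, 32Q56}
\maketitle

\section{Introduction}

Let $X$ be a closed connected Riemann surface, and let $S\subset X$ be a nonempty finite union of disjoint oriented real analytic circles. Cutting along $S$ produces a bordered surface $\widetilde X$, whose boundary consists of a left and a right copy of $S$. We write $f_+$ and $f_-$ for the corresponding boundary values of a function $f$ on $\widetilde X$. The main example is the double $X=\widehat\Sigma$ of a connected bordered surface $\Sigma$, with $S=\partial\Sigma$ and $\widetilde X=\Sigma\sqcup\Sigma^*$. By the classical case we mean the unit circle in the sphere.

Fix a closed connected complex subgroup $G\subset{\rm GL}(n,\C)$ and a closed real subgroup $K\subset G$, with Lie algebras $\g$ and $\kk$. Put $LG=C^\infty(S,G)$ and $LK=C^\infty(S,K)$. Let $\cG$ be the group of smooth maps $\widetilde X\to G$ which are holomorphic in the interior. All three groups carry the $C^\infty$ topology, and $\cG$ acts on $LG$ by
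\[
f\cdot g=f_-\,g\,f_+^{-1}.
\]
A multiloop $g\in LG$ is a transition function for a holomorphic $G$ bundle on $X$, and the orbits of $\cG$ correspond to the isomorphism classes of bundles (see \cite[Section~8.11]{PS} and \cite[Appendix~A.3]{BP}). This paper is about the product map
\[
\Pi\colon\ \cG\times LK\to LG,\qquad \Pi(f,k)=f\cdot k .
\]

Suppose for the moment that $G$ is semisimple and $K$ is its compact form. In the classical case $\Pi$ is onto, because of the Iwasawa decomposition $g=kg_+$ \cite[Chapter~8]{PS}. That decomposition fails on a double of positive genus. By a theorem of Donaldson \cite{Don}, the metric $g^*g$ on $S$ extends to a flat metric on $\Sigma$, and the holonomy of this metric obstructs the decomposition.

Basor and Pickrell observed that for the circle group even the two-sided map $\Pi$ fails to be onto on such a double. They conjectured that it is onto when $K$ is simply connected, and they supported this by a calculation of its derivative \cite[Appendix~A.4]{BP}. The question is basic for the program of studying moduli of bundles by means of unitary loops (see \cite[Section~4.3]{BP} and \cite{Notes}), and to our knowledge it has remained open. We show that $\Pi$ has a much stronger property, and that compactness of $K$ plays no role.

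\begin{Theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[{\rm (I)}] $\g=\kk+i[\kk,\kk]$.
\item[{\rm (II)}] For every pair $(X,S)$, the map $\Pi$ is a Serre fibration.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{mainrem}\quad
\begin{enumerate}
\item[(a)] Condition (I) holds whenever $G$ is semisimple and $K$ is a real form, by which we mean that $\g=\kk\oplus i\kk$.

\item[(b)] In general $\Pi$ is not a submersion. Its critical set is in fact larger than was conjectured in \cite[Remark~A.5]{BP}; see Appendix~\ref{critical}.

\item[(c)] The mechanism is visible in the root subgroup factors of \cite{Pi,BP}. For $|w|=1$ and $\mathbf a=(1+|\zeta|^2)^{-1/2}$,
\begin{equation}\label{root}
r(\zeta,w):=\mathbf a\begin{pmatrix}1&\zeta w^{-1}\\-\bar\zeta w&1\end{pmatrix}
=\begin{pmatrix}1&\zeta w^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}\mathbf a^{-1}&0\\0&\mathbf a\end{pmatrix}
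\begin{pmatrix}1&0\\-\bar\zeta w&1\end{pmatrix}.
\end{equation}
Let $\zeta$ be a function on $S$, and put $w=e^{iN\theta}$ with $N$ large. The outer factors are then very nearly holomorphic on the two sides of $S$. Thus a unitary loop imitates a positive diagonal one. The work lies in making the imitation exact, in families, and through the critical points of $\Pi$.

\item[(d)] Trading a constraint for rapid oscillation is the method of Nash and Gromov \cite{Nash,Gro}. The substitution $w=z^N$ is familiar from approximate Riemann--Hilbert problems \cite{FG}. The use of a Levi form to move the center of an analytic disk appears in \cite{BoP}.
\end{enumerate}
\end{Remark}

The first consequence is the conjecture, which we prove in several refined forms. On a double, fix a point $(0)$ in the interior of $\Sigma$, and let $(\infty)$ be its reflection. Let $\mathcal M^0$ be the Krichever--Novikov algebra of meromorphic functions with no poles other than these two points. As in \cite{BP}, a nonconstant meromorphic function $\z$ is called strictly equivariant if $|\z|=1$ on $S$ and $|\z|\le1$ on $\Sigma$.

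\begin{Theorem}\label{factor}
Suppose that $G$ is semisimple and simply connected, and that $K$ is a real form. Every $g\in LG$ has a factorization
\[
g=f_-\,k\,f_+^{-1},\qquad f\in\cG,\quad k\in LK .
\]
In other words, every holomorphic $G$ bundle on $X$ has a $K$ valued transition function along $S$. The middle factor can be chosen to satisfy any one of the following conditions.
\begin{enumerate}
\item[{\rm (1)}] $k$ is real analytic.
\item[{\rm (2)}] If $X$ is a double: the entries of $k$ belong to $\mathcal M^0$.
\item[{\rm (3)}] If $X$ is a double and $K={\rm SU}(2)$: $k$ is a finite product of constants and of factors $r(\zeta_j,\z_j)$, where $\zeta_j\in\C$ and $\z_j$ is strictly equivariant with $\z_j((0))=0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{factorrem}\quad
\begin{enumerate}
\item[(a)] If $g$ and $k$ are analytic, the relation $f_-k=gf_+$ continues $f_\pm$ holomorphically across $S$. So the conjecture holds in the analytic category as well as in the smooth one.

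\item[(b)] Root subgroup products in a single function $\z$, as in \cite[Theorem~1.1]{BP}, give only bundles pulled back from the sphere. By (3), all bundles occur once $\z$ may vary from factor to factor. The factorization is not unique, and we obtain no bound on the number of factors.

\item[(c)] For vector bundles the abelian obstruction is the only one. A holomorphic vector bundle has a unitary transition function along $S$ if and only if its determinant has one. This is proved in Section~\ref{completion}.
\end{enumerate}
\end{Remark}

The second consequence is an Oka principle. For $\cZ\subset LG$, let $\mathcal P(\cZ)$ be the space of paths in $LG$ which begin in $LK$ and end in $\cZ$.

\begin{Theorem}\label{oka}
Assume {\rm (I)}, and let $\cZ\subset LG$ be an arbitrary union of $\cG$ orbits. The inclusion of $\cZ\cap LK$ into $\mathcal P(\cZ)$, as the constant paths, is a weak homotopy equivalence. In particular, if $K$ is the compact form of a semisimple group $G$, then the inclusion $\cZ\cap LK\to\cZ$ is a weak homotopy equivalence.
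\end{Theorem}

Here $\cZ$ can be the set of transition functions of one bundle, or the semistable set, or a Harder--Narasimhan stratum. So the homotopical content of the Iwasawa decomposition survives in every genus, although the decomposition itself does not.

\subsection{Toeplitz operators}

On a double, the dimension of the kernel of the spin Toeplitz operator $A(g)$ of \cite[Section~5]{BP} is constant on $\cG$ orbits. Theorem~\ref{oka} therefore applies to the set of symbols for which this dimension has a given value. For noncompact real forms the result is of interest already in the classical case, where $A(g)$ is the usual block Toeplitz operator. We write $\Omega^2$ for the space of based maps from the two-sphere.

\begin{Theorem}\label{toeplitz}
In the classical case, suppose that $G$ is semisimple and $K$ is a real form. There is a weak homotopy equivalence
\[
\{k\in LK\colon A(k)\ \text{is invertible}\}\simeq K\times\Omega^2(G/K).
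\]
If $G$ is simply connected, then every component of $LK$ meets every Birkhoff stratum of $LG$.
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item[(a)] For ${\rm SL}(n,\mathbb R)$ the answer is ${\rm SO}(n)\times\Omega^2({\rm SU}(n)/{\rm SO}(n))$. For ${\rm SU}(p,q)$ the second factor is the double loop space of the Grassmannian of $p$-planes in $\C^{p+q}$.

\item[(b)] Caine and Pickrell \cite{CP} found that for noncompact real forms a triangular factorization need not give a root subgroup factorization. Theorem~\ref{toeplitz} shows how far the topology is from that of the compact case. Each component of $L{\rm SU}(1,1)$ has the homotopy type of a circle. The symbols in it with invertible Toeplitz operator form a connected set, whose $j$th homotopy group is $\pi_{j+2}(S^2)$ for all $j\ge2$.
\end{enumerate}
\end{Remark}

\subsection{Plan of the paper}

Section~\ref{linear} collects four facts about the linear Riemann--Hilbert problem. Theorem~\ref{main} is proved in Section~\ref{proofmain}, where the central step is Proposition~\ref{exchange}. Theorem~\ref{factor} is proved in Section~\ref{finite}, and Theorems~\ref{oka} and~\ref{toeplitz} in Section~\ref{homotopy}. Appendix~\ref{critical} concerns the critical points of $\Pi$.

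\section{The linear problem}\label{linear}

Each circle of $S$ has a collar with a holomorphic coordinate $z$ in which the circle is $\{z=e^{i\theta}\}$ and its left side is $\{|z|<1\}$. Fourier series are taken one circle at a time. The projections onto the modes $m\ge0$ and $m<0$ are denoted by $P_+$ and $P_-$.

Let $W=W^1(S,\g)$ be the Sobolev space of functions with one derivative in $L^2$. Let $\cO$ be the Hilbert space of continuous maps $\phi\colon\widetilde X\to\g$ which are holomorphic in the interior and satisfy $\phi_\pm\in W$. Let $\widehat G$ be the normalizer of $G$ in ${\rm GL}(n,\C)$. A quantity is $O(N^{-\infty})$ if it is $O(N^{-M})$ for every $M$.

\begin{Lemma}\label{extension}
There are bounded linear maps $E^\pm\colon W\to\cO$ and a number $\rho<1$ such that, for every $r$,
\[
\|(E^+h)_+-P_+h\|_{C^r}+\|(E^+h)_-\|_{C^r}\le C_r\sum_{m\ge0}\rho^{m}|\hat h(m)|,
\]
and likewise for $E^-$, with the two sides interchanged and the sum taken over $m<0$ with weights $\rho^{|m|}$.
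\end{Lemma}

\begin{proof}
Extend $P_+h$ holomorphically to the left half of the collars. Multiply by a cutoff $\beta$ which equals $1$ near the left copy of $S$, and extend by zero to $\widetilde X$. The form $u=\bar\partial(\beta P_+h)$ is supported in a fixed compact subset of the collars on which $|z|\le\rho<1$. Hence $\sup|u|\le C\sum_{m\ge0}\rho^m|\hat h(m)|$.

Every component of $\widetilde X$ has boundary, so $\widetilde X$ lies in an open Riemann surface. A Cauchy kernel on that surface \cite{BS} gives a linear solution $Tu$ of $\bar\partial Tu=u$ with $\sup|Tu|\le C\sup|u|$ on a neighborhood of $\widetilde X$. The function $Tu$ is holomorphic near the boundary, so all its derivatives there obey a bound of the same kind. Put $E^+h=\beta P_+h-Tu$. The construction of $E^-$ is symmetric.
\end{proof}

Let $I\subset S$ be a union of open arcs, one in each circle, whose closure contains no whole circle. Fix a branch of $\theta$ on $I$. Then $e^{iN\theta}$ is defined on $I$ for every \emph{real} $N$. It will be important that the frequency can vary continuously.

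\begin{Lemma}\label{oscillation}
Let $c(\theta,w)$ range over a bounded subset of $C^\infty(S\times S^1,\g)$. Suppose that $c$ vanishes for $\theta$ outside a fixed compact subset of $I$, and that it has only strictly positive Fourier modes in $w$. Put $h(\theta)=c(\theta,e^{iN\theta})$. Then, in every $C^r$ norm and uniformly in $c$,
\[
(E^+h)_+=h+O(N^{-\infty}),\qquad (E^+h)_-=O(N^{-\infty}).
\]
The symmetric statement holds for $E^-$ and strictly negative modes.
\end{Lemma}

\begin{proof}
Write $c=\sum_{j\ge1}c_j(\theta)w^j$, and regard $c_j$ as a compactly supported function on the line. Its Fourier transform satisfies $|\hat c_j(\nu)|\le C_Mj^{-2}(1+|\nu|)^{-M}$, and $\hat h(m)=\sum_j\hat c_j(m-jN)$. So the coefficients $\hat h(m)$ are bounded. For $m\le N/2$ we have $jN-m\ge(N+|m|)/3$, and hence $|\hat h(m)|\le C_M'(N+|m|)^{-M}$. It follows that $P_-h$ and $\sum_{m\ge0}\rho^m|\hat h(m)|$ are $O(N^{-\infty})$. Now apply Lemma~\ref{extension}.
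\end{proof}

For $g\in C^\infty(S,\widehat G)$, the infinitesimal action at $g$ is
\[
d_g\colon\ \cO\to W,\qquad d_g\phi=\Ad(g^{-1})\phi_--\phi_+ .
\]

\begin{Lemma}\label{transversal}
The range of $d_g$ is closed and has finite codimension. If an open set $I_0\subset S$ meets every circle, then $d_g\cO+C_c^\infty(I_0,\g)=W$.
\end{Lemma}

\begin{proof}
Modulo compact operators, $d_g(E^++E^-)$ equals $\Ad(g^{-1})P_--P_+$. The commutator of $P_\pm$ with a smooth multiplication operator is compact, so $\Ad(g)P_--P_+$ is an inverse modulo compact operators. This gives the first statement.

It also shows that the sum in the second statement is closed. Let $\omega$ be a continuous linear functional which annihilates this sum. Fix one circle and a vector $x\in\g$. By Lemma~\ref{extension}, $d_gE^+(z^mx)=-z^mx+O(\rho^m)$ for $m\ge0$. Therefore $\omega(z^mx)=O(\rho^m)$ as $m\to+\infty$. So on this circle the distribution $h\mapsto\omega(hx)$ is the boundary value of a function holomorphic on one side. It vanishes on an arc, and hence it vanishes identically \cite[Section~3.1]{Hor}. Thus $\omega=0$.
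\end{proof}

\begin{Lemma}\label{regularity}
Let $g,g'\in C^\infty(S,{\rm GL}(n,\C))$. Let $f$ be a continuous matrix function on $\widetilde X$, holomorphic in the interior, with $f_-g=g'f_+$. Then $f_\pm$ are smooth. If $g$ and $g'$ depend continuously on a parameter in the $C^\infty$ topology, and $f$ does so in the uniform topology, then $f_\pm$ do so in the $C^\infty$ topology.
\end{Lemma}

\begin{proof}
The functions $P_-f_+$ and $P_+f_-$ are Cauchy integrals over circles in the interior of $\widetilde X$, so they have the stated properties. Write $f_-=Mf_+$, where $M$ is the multiplication operator $h\mapsto g'hg^{-1}$. Then
\[
P_+f_+=M^{-1}\big(P_+f_--[P_+,M]f_+\big).
\]
The commutator has a smooth kernel which depends continuously on $M$. Thus $f_+$ has the stated properties, and so does $f_-$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Condition (I) is assumed until Section~\ref{converse}.

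\subsection{Loops with a prescribed zero mode}

The first step is a substitute for \eqref{root} which reaches every direction in $\g$. Fix a Euclidean norm on $\g$.

\begin{Lemma}\label{model}
There are a number $s_0\in(0,1]$ and smooth $\g$ valued functions $\Theta,\lambda_+,\lambda_-$ of $(s,y,w)$, defined for $|s|\le s_0$, $y\in\g$ with $|y|\le2$, and $w\in S^1$, with the following properties. All three vanish when $s=0$. The function $\Theta$ is $\kk$ valued. The function $\lambda_+$ has only strictly positive Fourier modes in $w$, and $\lambda_-$ only strictly negative ones. Finally,
\begin{equation}\label{modeleq}
e^{\Theta}=e^{\lambda_-}\,e^{s^2y}\,e^{\lambda_+}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be a basis of $\kk$. By (I) there are real linear maps $b_0,\dots,b_d\colon\g\to\kk$ such that
\[
y=b_0(y)-i\sum_{j=1}^d[a_j,b_j(y)] .
\]
Put
\[
\Theta_\pm=\sum_{j=1}^d\big(a_j\pm ib_j(y)\big)w^{\pm j},\qquad
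\Theta'=s(\Theta_++\Theta_-)+s^2b_0(y).
\]
For $|w|=1$ the function $\Theta'$ is $\kk$ valued.

Consider the Banach Lie algebra of $\g$ valued Laurent series with $\sum2^{|j|}|c_j|<\infty$. Split it into its strictly negative, constant and strictly positive parts. The map $(\lambda_-,\mu,\lambda_+)\mapsto\log(e^{\lambda_-}e^\mu e^{\lambda_+})$ is an analytic diffeomorphism near $0$. So for $|y|<4$ and small $s$ we have $e^{\Theta'}=e^{\lambda_-}e^\mu e^{\lambda_+}$, where the three exponents are real analytic in $(s,y)$.

To first order, $\lambda_\pm=s\Theta_\pm+O(s^2)$ and $\mu=O(s^2)$. The constant term of $[\Theta_-,\Theta_+]$ is $2i\sum[a_j,b_j]$. Taking constant terms in the Campbell--Hausdorff formula therefore gives
\[
\mu=s^2\Big(b_0-i\sum_j[a_j,b_j]\Big)+O(s^3)=s^2y+O(s^3).
\]
Thus $\mu/s^2$ is analytic in $(s,y)$ and equals $y$ at $s=0$. For $|s|\le s_0$, with $s_0$ small, we can solve $\mu(s,y')=s^2y$ for a smooth function $y'(s,y)$ on $|y|\le2$. Substitute $y'$ for $y$ in $\Theta'$ and $\lambda_\pm$.
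\end{proof}

We decrease $s_0$, if necessary, so that $J_v=(1-e^{-\operatorname{ad}v})/\operatorname{ad}v$ is invertible for $|v|\le s_0^2$.

\subsection{Exchanging one factor}

The next proposition replaces one small factor of a product by a $K$ valued factor, without changing the orbit. It is essential that the permitted size of the factor does not depend on the rest of the product.

\begin{Proposition}\label{exchange}
Let $P$ be a compact metric space, and put $Q=P\times[0,1]$. Let $g_1,g_2\colon Q\to C^\infty(S,\widehat G)$ and $v\colon Q\to C^\infty(S,\g)$ be continuous. Suppose that $v(p,0)=0$, that $\sup|v|\le s_0^2$, and that all the functions $v(q)$ are supported in one compact set containing no whole circle. Then there are continuous maps $k\colon Q\to LK$ and $f\colon Q\to\cG$, both equal to $1$ on $P\times\{0\}$, such that
\[
f\cdot(g_1kg_2)=g_1e^vg_2 .
\]
\end{Proposition}

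\begin{proof}
Choose $I$ as in Section~\ref{linear}, an open set $I_0\subset I$ which meets every circle and contains the supports of the $v(q)$, and a cutoff $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $I_0$. Write $q=(p,t)$ and $g=g_1e^vg_2$.

\smallskip\noindent\emph{Step 1: the linearization.}
For small $\phi\in\cO$ and $\eta,\epsilon_\pm\in W$, define
\[
F_q(\phi,\eta,\epsilon)=\log\big(g^{-1}\,e^{\phi_-}e^{\epsilon_-}\,g_1e^{v+\eta}g_2\,e^{\epsilon_+}e^{-\phi_+}\big)\in W .
\]
Since $Q$ is compact, these maps are defined and smooth on one ball about $0$, with uniformly bounded first and second derivatives. We have $F_q(0)=0$, and the derivative at $0$ in the variables $(\phi,\eta)$ is
\[
D_q(\phi,\eta)=d_g\phi+\Ad(g_2^{-1})J_v\,\eta .
\]
Multiplication by $\Ad(g_2^{-1})J_v$ is an automorphism of $C_c^\infty(I_0,\g)$, and surjectivity is an open condition. So by Lemma~\ref{transversal} and compactness, there is a finite dimensional subspace $\Xi\subset C_c^\infty(I_0,\g)$ such that $D_q\colon\cO\oplus\Xi\to W$ is onto for every $q$. The right inverse $R_q=D_q^*(D_qD_q^*)^{-1}$ is continuous in $q$, and hence uniformly bounded.

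\smallskip\noindent\emph{Step 2: the amplitude.}
Define $s=s(t)\ge0$ by
\[
s(t)^2=\min\Big(s_0^2,\ t+\sup_{p\in P,\ t'\le t}\ \sum_{r\ge0}2^{-r}\min\big(1,\|v(p,t')\|_{C^r}\big)\Big).
\]
This function is continuous, and it vanishes only at $t=0$. We have $\sup|v|\le s^2$. Since each $C^r$ norm of $v$ is bounded on $Q$, we also have $\|v\|_{C^r}\le C_rs^2$ for every $r$. Thus for $t>0$ the functions $y=v/s^2$ satisfy $\sup|y|\le1$ and form a bounded subset of $C^\infty(S,\g)$.

\smallskip\noindent\emph{Step 3: the oscillating loop.}
Let $t>0$, let $N\ge1$ be real, and let $\xi\in\Xi$ with $\sup|\xi|\le1$. Evaluate the functions of Lemma~\ref{model} at
\[
\big(s\chi(\theta),\ y(\theta)+\xi(\theta),\ e^{iN\theta}\big),\qquad\theta\in I .
\]
They vanish where $\chi=0$, so they extend by zero to smooth functions on $S$. Put $k=e^\Theta\in LK$. Because $\chi=1$ on the support of $y+\xi$, equation \eqref{modeleq} gives
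\[
g_1kg_2=e^{h_-}\,g_1e^{v+s^2\xi}g_2\,e^{h_+},\qquad
h_-=\Ad(g_1)\lambda_-,\quad h_+=\Ad(g_2^{-1})\lambda_+ .
\]
Define $\Phi=E^+h_+-E^-h_-\in\cO$. Lemma~\ref{oscillation} applies to $h_\pm$ and to their derivatives with respect to $\xi$. It shows that $\Phi_+-h_+$ and $\Phi_-+h_-$, together with their first derivatives in $\xi$, are $O(N^{-\infty})$ in $C^1(S)$. This is uniform in $q$ and $\xi$.

For $N$ at least some $N_0$, define small functions $\epsilon_\pm$ by
\[
e^{\epsilon_-}=e^{\Phi_-}e^{h_-},\qquad e^{\epsilon_+}=e^{h_+}e^{-\Phi_+}.
\]
Then
\begin{equation}\label{approx}
e^\Phi\cdot(g_1kg_2)=e^{\epsilon_-}\,g_1e^{v+s^2\xi}g_2\,e^{\epsilon_+}.
\end{equation}
The functions $h_\pm$ and their first derivatives in $\xi$ are uniformly bounded, and have $C^1(S)$ norm $O(N)$. So by the chain rule, $\epsilon=(\epsilon_-,\epsilon_+)$ and its first derivatives in $\xi$ are $O(N^{-\infty})$ in $W$. Choose a continuous, positive, strictly decreasing function $\kappa(N)=O(N^{-\infty})$ on $[N_0,\infty)$ which bounds both $\|\epsilon\|$ and the Lipschitz constant of $\xi\mapsto\epsilon$, for all $q$ with $t>0$.

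\smallskip\noindent\emph{Step 4: the frequency and the exact solution.}
Let $\delta$ and $c$ be small positive constants, with $cs_0^2\le\kappa(N_0)$. For $t>0$, define $N=N(t)$ by
\begin{equation}\label{frequency}
\kappa(N)=c\,s^2 .
\end{equation}
This is a continuous function of $t$.

For $x\in W$ with $\|x\|\le\delta s^2$, put $(\phi,\eta)=R_qx$ and $\xi=\eta/s^2$. Then $\sup|\xi|\le1$ if $\delta$ is small. Define
\[
T_q(x)=x-F_q\big(\phi,\eta,\epsilon(\xi)\big).
\]
Since $D_qR_qx=x$, the map $T_q$ is the sum of a bounded linear function of $\epsilon$ and a quadratic remainder. Hence, with $C$ independent of $q$, $\delta$ and $c$,
\[
\|T_q(0)\|\le Ccs^2,\qquad
\operatorname{Lip}(T_q)\le C\big(\kappa/s^2+\delta s^2+\kappa\big)\le C(2c+\delta).
\]
Choose first $\delta$ and then $c$, so that $C(2c+\delta)\le1/2$ and $Cc\le\delta/2$. Then $T_q$ is a contraction of the ball of radius $\delta s^2$ into itself. Its fixed point depends continuously on $q$ for $t>0$, as one sees by rescaling the ball by $s^{-2}$.

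At the fixed point $F_q=0$. By \eqref{approx}, this says that $f=e^\phi e^\Phi$ satisfies $f\cdot(g_1kg_2)=g$.

\smallskip\noindent\emph{Step 5: continuity.}
For $t>0$, the map $k$ is continuous in the $C^\infty$ topology and $f$ is continuous in the uniform topology. The functions of Lemma~\ref{model} vanish at $s=0$. Consequently
\[
\|\Theta\|_{C^r}+\|h_+\|_{C^r}+\|h_-\|_{C^r}\le C_r\,sN^r .
\]
As $t\to0$ we have $N\to\infty$, and $s=O(N^{-\infty})$ by \eqref{frequency}. So the right side tends to $0$ for every $r$. Also $\|\phi\|\le C\delta s^2\to0$. Therefore $k\to1$ in the $C^\infty$ topology and $f\to1$ uniformly, in both cases uniformly in $p$. Set $k=f=1$ at $t=0$. By Lemma~\ref{regularity}, $f$ is a continuous map $Q\to\cG$.
\end{proof}

\subsection{Lifting homotopies}\label{completion}

We now prove that (I) implies (II). Let $P$ be a compact metric space, and let $\gamma\colon P\times[0,1]\to LG$ be continuous. Suppose that $\gamma(p,0)=f_0(p)\cdot k_0(p)$, with $f_0$ and $k_0$ continuous. Replacing $\gamma$ by $f_0^{-1}\cdot\gamma$, we may assume that $f_0=1$.

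For large $l$, the quotients
\[
\gamma\big(p,\tfrac{j-1}{l}t\big)^{-1}\gamma\big(p,\tfrac jlt\big),\qquad 1\le j\le l,
\]
are uniformly close to $1$, and they equal $1$ at $t=0$. Write each of them as $e^u=e^{\psi u}e^{(1-\psi)u}$. Here $0\le\psi\le1$ is a fixed smooth function, chosen so that neither $\operatorname{supp}\psi$ nor $\operatorname{supp}(1-\psi)$ contains a whole circle. This gives
\[
\gamma=k_0\,e^{v_1}\cdots e^{v_m},
\]
where each $v_j$ satisfies the hypotheses of Proposition~\ref{exchange}.

Apply the proposition $m$ times. At the $j$th step take $v=v_j$, $g_1=k_0k_1\cdots k_{j-1}$ and $g_2=e^{v_{j+1}}\cdots e^{v_m}$, and call the result $(f_j,k_j)$. Then
\[
\gamma=(f_1\cdots f_m)\cdot(k_0k_1\cdots k_m),
\]
and this lift equals $(1,k_0)$ at $t=0$. So $\Pi$ is a Serre fibration.

The same argument proves Remark~\ref{factorrem}(c). One direction follows by taking determinants. Conversely, let $g\in C^\infty(S,{\rm GL}(n,\C))$ and suppose that $\det g$ is equivalent to a unimodular function. After acting by a holomorphic diagonal matrix we have $|\det g|=1$. Write $g=k_0g'$, where $k_0=\operatorname{diag}(\det g,1,\dots,1)$ and $g'$ is ${\rm SL}(n,\C)$ valued. Join $1$ to $g'$ by a path, and argue as above with $G={\rm SL}(n,\C)$ and $K={\rm SU}(n)$. This is allowed because Proposition~\ref{exchange} admits multipliers in $\widehat G={\rm GL}(n,\C)$.

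\subsection{The converse}\label{converse}

Suppose that (I) fails. Let $X$ be a double of genus at least $2$, and put $\mathfrak h=\kk+i\kk$. In each of two cases we exhibit a homotopy, starting at $1$, which has no lift starting at $(1,1)$.

Suppose first that $\mathfrak h=\g$. Some nonzero real functional annihilates $\kk+i[\kk,\kk]$. It is the imaginary part of a complex linear functional $\ell$, which is real on $\kk$ and vanishes on $[\g,\g]$. Let $\omega\ne0$ be a holomorphic differential which is real along $S$. For $g$ near $1$, put
\[
\iota(g)=\operatorname{Im}\int_S\ell(\log g)\,\omega .
\]
Since $\ell\circ\log$ is a local homomorphism, Cauchy's theorem on $\Sigma$ and $\Sigma^*$ shows that $\iota(f\cdot k)=0$ for $(f,k)$ near $(1,1)$. But $\iota(e^{th})=t\operatorname{Im}\int_S\ell(h)\omega$, which is nonzero for a suitable $h$. So the path $e^{th}$ has no lift.

Suppose next that $\mathfrak h\ne\g$. On scalar functions, the kernel of $\phi\mapsto\phi_--\phi_+$ consists of the constants. Its range is annihilated by the holomorphic differentials, so it has a complement $\Xi_0$, consisting of smooth functions, of finite dimension $e\ge2$. Fix $o\in X\setminus S$. By the inverse function theorem, every $g$ near $1$ is uniquely of the form $e^\phi\cdot e^{\sigma(g)}$, with $\phi\in\cO$ and $\sigma(g)\in\Xi_0\otimes\g$ small and $\phi(o)=0$. Uniqueness gives
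\[
\sigma(f\cdot g)=\Ad(f(o))\,\sigma(g)
\]
for $f$ near $1$. The same construction for the subalgebra $\mathfrak h$ shows that $\sigma(k)\in\Xi_0\otimes\mathfrak h$ for $k\in LK$ near $1$.

Consider the homotopy $(\eta,t)\mapsto e^{t\eta}$, where $\eta$ ranges over the unit sphere of $\Xi_0\otimes\g$. If it had a lift, a neighborhood of $0$ in $\Xi_0\otimes\g$ would lie in $\Ad(\exp\mathfrak m)(\Xi_0\otimes\mathfrak h)$, where $\mathfrak m$ is a complement to $\mathfrak h$ in $\g$. This is impossible by Sard's theorem, because $\dim\mathfrak m+e\dim\mathfrak h<e\dim\g$. The proof of Theorem~\ref{main} is complete.

\section{Finite factorizations: proof of Theorem \ref{factor}}\label{finite}

In this section $G$ is semisimple and simply connected, and $K$ is a real form. The group $LG$ is path connected. Lifting a path from $1$ to $g$ gives the first assertion of Theorem~\ref{factor}.

The refinements use the fact that we can lift families. Call a subset $\Gamma\subset LK$ \emph{dense in families} if every continuous map from a closed Euclidean ball to the identity component of $LK$ is a uniform limit, in the $W^1$ norm, of $W^1$ continuous maps with values in $\Gamma$.

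\begin{Lemma}\label{brouwer}
If $\Gamma$ is dense in families, then every $\cG$ orbit in $LG$ meets $\Gamma$.
\end{Lemma}

\begin{proof}
Fix $g\in LG$. Let $\Xi$ be a complement to $d_g\cO$ consisting of smooth functions, and let $\cO'$ be the orthogonal complement of $\ker d_g$. The map $(\phi,\eta)\mapsto e^\phi\cdot(ge^\eta)$ is a diffeomorphism from a neighborhood of $0$ in $\cO'\times\Xi$ onto a neighborhood of $g$ in $W^1(S,G)$. Let $\sigma$ be the $\Xi$ component of its inverse, and let $B\subset\Xi$ be a small closed ball about $0$.

The family $(ge^\eta)_{\eta\in B}$ is homotopic to the constant family $1$. By Theorem~\ref{main}, $ge^\eta=f(\eta)\cdot k(\eta)$, where $f$ and $k$ are continuous and $k$ takes values in the identity component. Approximate $k$ by a family $k'$ in $\Gamma$. The map
\[
B\to\Xi,\qquad \eta\mapsto\sigma\big(f(\eta)\cdot k'(\eta)\big),
\]
is continuous and uniformly close to the identity. By Brouwer's theorem it has a zero $\eta$. At that point $f(\eta)\cdot k'(\eta)=e^\phi\cdot g$ for some $\phi\in\cO$, and $e^\phi\in\cG$ by Lemma~\ref{regularity}.
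\end{proof}

It remains to show that each of the three classes in Theorem~\ref{factor} is dense in families. For the real analytic loops, take Fej\'er means of the matrix entries and compose with a real analytic retraction onto $K$. This proves (1).

\subsection{Krichever--Novikov loops}

The following extends the density of polynomial loops \cite[Section~3.5]{PS} to all doubles, and it proves (2).

\begin{Proposition}
On a double, the elements of $LK$ with entries in $\mathcal M^0$ are dense in families.
\end{Proposition}

\begin{proof}
Each component of $\widehat\Sigma\setminus S$ contains one of the two base points. By Runge's theorem for closed Riemann surfaces \cite{BS,Roy}, $\mathcal M^0$ is therefore dense in $C^\infty(S)$. Choose a basis $e_1,\dots,e_d$ of $\g$ consisting of nilpotent elements, and put
\[
\nu(\eta)=\exp(\eta_1e_1)\cdots\exp(\eta_de_d).
\]
The map $\nu$ is polynomial, and it is a local chart for $G$ at $1$.

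Let $k(p)$ be a family in the identity component of $LK$, parametrized by a ball. It is null-homotopic, so it is a finite product of families uniformly close to $1$. Each of these has the form $\nu(\eta(p))$. Using a partition of unity in $p$, approximate the functions $\eta_j(p)$ by continuous families in $\mathcal M^0$. We obtain a continuous family $\gamma(p)$ in $G(\mathcal M^0)$ such that $k^{-1}\gamma$ is as close to $1$ in $W^1$ as we wish.

We next correct $\gamma$ so that it becomes $K$ valued on $S$. Let $\cO_+\subset W$ consist of the boundary values of functions holomorphic on $\Sigma$, and put $W_\kk=W^1(S,\kk)$. With a bar denoting conjugation with respect to $\kk$, every $h\in W$ decomposes as
\[
h=\big(P_+h-\overline{P_-h}\big)+\big(P_-h+\overline{P_-h}\big).
\]
The second term lies in $W_\kk$. By Lemma~\ref{extension}, the first differs from an element of $\cO_+$ by a compact operator applied to $h$. So $\cO_++W_\kk$ is closed and has finite real codimension in $W$.

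Since $\mathcal M^0$ is dense, there is a finite dimensional space $\Xi\subset(\mathcal M^0)^d$ for which
\[
W_\kk\times\cO_+\times\Xi\to W^1(S,G),\qquad (x,\phi,\eta)\mapsto e^xe^{-\phi}\nu(\eta)^{-1},
\]
is a submersion at $0$. It has a continuous local section sending $1$ to $0$. Apply this section to $k^{-1}\gamma$. We obtain small continuous families $x,\phi,\eta$ such that
\[
k':=ke^x=\gamma\,\nu(\eta)\,e^\phi .
\]
The first expression shows that $k'$ is $K$ valued and close to $k$. The second shows that it extends to $\Sigma$, with at most a pole at $(0)$.

Because $G$ is simply connected, conjugation with respect to $\kk$ integrates to an antiholomorphic involution of $G$. It is polynomial in the conjugates of the matrix entries, and it fixes the identity component of $K$. Schwarz reflection now extends $k'$ to $\widehat\Sigma$, with at most one further pole, at $(\infty)$.
\end{proof}

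\subsection{Root subgroup factors}

Let $K={\rm SU}(2)$. Let $\mathcal E$ be the set of strictly equivariant functions which vanish at $(0)$. Let $\Gamma$ be the group generated by the constants and the loops $r(\zeta,\z)$ with $\zeta\in\C$ and $\z\in\mathcal E$. Since $r(\zeta,\z)^{-1}=r(-\zeta,\z)$, this group consists of the products in (3).

\begin{Lemma}\label{separate}
The algebra $\mathcal A$ generated by the functions $\z^{\pm1}$, $\z\in\mathcal E$, is dense in $C^1(S)$.
\end{Lemma}

\begin{proof}
By a theorem of Ahlfors \cite{Ahl}, $\mathcal E$ is nonempty. Its elements have no critical points on $S$, by the Hopf lemma. The algebra $\mathcal A$ contains $1$ and is closed under complex conjugation on $S$. By Nachbin's theorem \cite{Nac}, it suffices to show that $\mathcal E$ separates any two points $x,x'\in S$.

Taking a power and a rotation, choose $\z\in\mathcal E$ of degree greater than twice the genus of $\widehat\Sigma$, with $\z(x)\ne1$ and $\z(x')\ne1$. The function $u=i(1+\z)/(1-\z)$ is real on $S$ and has positive imaginary part inside $\Sigma$. Its poles are simple and lie on $S$. By Riemann--Roch there is a meromorphic function $h$, with at most simple poles at these points and no others, such that $h(x)\ne h(x')$. Averaging $h$ or $ih$ with its reflection, we may take it to be real on $S$.

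The ratio $\operatorname{Im}h/\operatorname{Im}u$ is bounded inside $\Sigma$. So $u+\epsilon h$ has positive imaginary part there for small real $\epsilon\ne0$. One of $u$ and $u+\epsilon h$ separates $x$ from $x'$. Composing it with a suitable M\"obius map from the upper half plane to the disk gives the required element of $\mathcal E$.
\end{proof}

We finish with an argument modelled on \cite[Section~3.5]{PS}. Let $\mathfrak a$ be the set of $x\in W^1(S,\kk)$ for which $t\mapsto e^{tx}$ is a locally uniform limit of continuous maps $\mathbb R\to\Gamma$. The Trotter product and commutator formulas, in the Banach Lie group $W^1(S,K)$, show that $\mathfrak a$ is a closed Lie subalgebra. It contains the constants. For $|\zeta|=1$ and $|t|<\pi/2$ we have
\[
\exp t\begin{pmatrix}0&\zeta\z^{-1}\\-\bar\zeta\z&0\end{pmatrix}=r(\zeta\tan t,\z),
\]
so $\mathfrak a$ also contains these generators. The complexification of $\mathfrak a$ therefore contains $\g\otimes\z^{\pm1}$ for all $\z\in\mathcal E$. Since $[\g,\g]=\g$, it contains $\g\otimes\mathcal A$. By Lemma~\ref{separate}, $\mathfrak a=W^1(S,\kk)$.

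A family in $LK$ parametrized by a ball is a finite product of families $e^{x(p)}$. Approximate $x(p)$ by a finite sum $\sum t_j(p)x_j$ with continuous real coefficients, and apply the product formula once more. This shows that $\Gamma$ is dense in families, and it completes the proof of Theorem~\ref{factor}.

\section{Homotopy types}\label{homotopy}

\subsection{Proof of Theorem \ref{oka}}

Let $p\mapsto\gamma_p$ be a map from a closed disk, of any dimension, to $\mathcal P(\cZ)$. Suppose that $\gamma_p$ is a constant path when $p$ is on the boundary. It suffices to deform this map, through maps of the same kind, to one for which all the paths are constant.

By Theorem~\ref{main} there is a continuous map $f(p,t)\in\cG$ with $f(p,0)=1$ and $f(p,t)\cdot\gamma_p(t)\in LK$. For $0\le u\le1$, put
\[
\gamma_p^u(t)=f(p,u)\cdot\gamma_p\big(u+(1-u)t\big).
\]
This path begins in $LK$. It ends in $\cZ$, because $\cZ$ is invariant. It equals $\gamma_p$ when $u=0$, and it is constant when $u=1$ or when $\gamma_p$ is constant. This proves the first assertion.

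The endpoint map $\mathcal P(\cZ)\to\cZ$ is a fibration whose fibers are homotopy fibers of the inclusion $LK\to LG$. When $K$ is the compact form, this inclusion is a homotopy equivalence, by the polar decomposition. The second assertion follows. \qed

\subsection{Proof of Theorem \ref{toeplitz}}

We use the Birkhoff decomposition \cite[Chapter~8]{PS}. Every $g\in LG$ has the form $g_-\lambda g_+$, where $g_\pm$ are holomorphic on the two sides of the circle and $\lambda\colon S^1\to G$ is a homomorphism. The operator $A(g)=A(g_-)A(\lambda)A(g_+)$ is invertible exactly when $\lambda$ is trivial. So the symbols with invertible Toeplitz operator form the orbit $\cZ$ of $1$.

The factorization $g=g_-g_0g_+$, normalized by $g_-(\infty)=g_+(0)=1$, identifies $\cZ$ homeomorphically with the product of $G$ and two groups of based holomorphic maps. These two groups are contractible, by rescaling $z$. Hence the inclusion of the constant loops $G\to\cZ$ is a homotopy equivalence, and Theorem~\ref{oka} gives
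\[
\cZ\cap LK\simeq\mathcal P(\cZ)\simeq\mathcal P(G).
\]

A path from $LK$ to the constant loops is a map from the disk $D$ to $G$ which sends $S^1$ into $K$. Passing from smooth to continuous loops does not change the weak homotopy type. Dividing by the value at $1\in S^1$ splits this space of maps as $K$ times the space of maps $(D,S^1,1)\to(G,K,1)$. Since $G\to G/K$ is a fiber bundle, the latter space is weakly equivalent to $\Omega^2(G/K)$.

Finally, suppose that $G$ is simply connected. Any $k\in LK$ can be joined in $LG$ to any $\lambda$. Lifting this path gives a path in $LK$ from $k$ to a point in the orbit of $\lambda$. \qed

\appendix
\section{Critical points of the product map}\label{critical}

Let $X$ be a double and let $K={\rm SU}(2)$. Lemma~A.4 of \cite{BP} says that $\Pi$ is critical at $(f,k)$ if the operators $\Ad(k(z))$, $z\in S$, have a common nonzero fixed vector. The converse is conjectured in Remark~A.5 there. The following example shows that it fails.

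\begin{Proposition}
If the genus of $X$ is at least $2$, then there are critical points $(1,k)$ of $\Pi$, with $k$ arbitrarily close to $1$, for which the operators $\Ad(k(z))$ have no common nonzero fixed vector.
\end{Proposition}

\begin{proof}
Choose independent holomorphic differentials $\omega_1,\omega_2$ which are real along $S$, and independent vectors $x_1,x_2\in\kk$. Put $\omega=\omega_1x_1+\omega_2x_2$ and $k=\exp(\epsilon\,\omega/d\theta)$, with $\epsilon>0$ small. Wherever $\omega\ne0$, the operator $\Ad(k)$ is a nontrivial rotation about the axis spanned by $\omega/d\theta$. This axis is not constant, because $\omega_1/\omega_2$ is not. So there is no common fixed vector.

After left translation, the range of the derivative of $\Pi$ at $(1,k)$ lies in $d_k\cO+W^1(S,\kk)$. Consider the nonzero functional
\[
h\mapsto\operatorname{Im}\int_S\operatorname{tr}(h\,\omega).
\]
It vanishes on $\kk$ valued functions. Since $\Ad(k)\omega=\omega$ along $S$, Cauchy's theorem on $\Sigma$ and $\Sigma^*$ shows that it also vanishes on $d_k\cO$. Hence the derivative is not onto.
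\end{proof}

\end{document}
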